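\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Cover-Based Lower Bounds for Min-Power Strong Connectivity and Range Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of making a wireless network with symmetric link costs strongly connected using the least total power. This problem has a $1.85$-approximation, but the known hardness results only exclude ratios below about $1.02$. We show that no polynomial time algorithm has a ratio below $1+1/e>1.367$ unless $P=NP$. With only three power levels, ratios below $1.278$ are already excluded.

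In the geometric form of the problem, called {\sc Range Assignment}, the nodes are points and a link of length $r$ costs $r^\alpha$. For every $\alpha>1$, each ratio below $1+1/e$ is excluded in some fixed dimension. In three dimensions with $\alpha=2$, we exclude a $5/4$-approximation. Our construction also shows that the integrality gap of the cut-based linear program is at least $1+1/e$.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

This paper gives lower bounds on how well power assignment problems can be approximated. In these problems every node of a wireless network chooses a transmission power, and the resulting links must let each node send a message to every other node. One transmission is heard by all nodes in range, so a single payment can buy many links.

With asymmetric costs, this feature easily encodes {\sc Set Cover}. With symmetric costs, a minimum spanning tree used in both directions is within a factor 2 of optimal. Much work has gone into lowering this factor, while the known hardness results left room for ratios very close to 1. We show that more than a third of the interval between 1 and 2 is out of reach.

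Subsections~\ref{sec:Intro-Power} and~\ref{sec:Intro-Range} define our problems and review earlier work, and Subsection~\ref{sec:Results} states our results. Section~\ref{sec:Method} explains our method on a simple case. Section~\ref{sec:Main} proves the main bound, and Section~\ref{sec:Geo} carries it to Euclidean space.

\subsection{Power Assignment Problems}
\label{sec:Intro-Power}

An instance of {\sc Min-Power Strong Connectivity} ({\sc MPSC}) is a connected undirected graph $G=(V,E)$ with costs $c:E\to\R_{\ge0}$. An assignment $p:V\to\R_{\ge 0}$ defines a digraph that has an arc from $u$ to $v$ whenever $uv\in E$ and $p(u)\ge c(uv)$. The assignment is \emph{feasible} if this digraph is strongly connected. We seek a feasible assignment of minimum total power $p(V)=\sum_v p(v)$, and write $OPT$ for this minimum.

Chen and Huang~\cite{ChenHuang} introduced {\sc MPSC} in 1989 and gave the spanning tree 2-approximation. C{\u a}linescu~\cite{Calinescu} improved the ratio to $1.85$. His bound also holds for the integrality gap of the cut-based linear program of~\cite{CalinescuQiao}.

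The case $c:E\to\{0,1\}$ is {\sc Dual Power Assignment} ({\sc DPA}). The problem is NP-hard with two power levels~\cite{CarmiKatz}. Abu-Affash, Carmi and Parush Tzur~\cite{Abu} gave an $11/7$-approximation for {\sc DPA}. Grimmer~\cite{Grimmer} lowered both the ratio and the bound on the integrality gap to $3/2$. His work is our starting point. It closes by considering stars with arbitrary costs, where only a logarithmic ratio is possible. {\sc MPSC} lies between these two cases, and we ask how much harder the problem becomes as power levels are added.

\subsection{Range Assignment Problems}
\label{sec:Intro-Range}

{\sc Range Assignment} in dimension $d$ with exponent $\alpha$ is the case of {\sc MPSC} where $V\subset\R^d$, the graph is complete, and $c(uv)=|u-v|^\alpha$. We take $\alpha$ to be a rational constant. Radio transmission in free space corresponds to $d=3$ and $\alpha=2$.

Kirousis, Kranakis, Krizanc and Pelc~\cite{Kirousis} solved the problem on the line and proved it NP-hard for $d=3$. Clementi, Penna and Silvestri~\cite{Clementi} proved it NP-hard for $d=2$ and APX-hard for $d=3$. Fuchs~\cite{Fuchs} gave simpler reductions and a hardness factor of $1+1/50$ in three dimensions. This is the largest explicit factor that we know of, for either {\sc Range Assignment} or {\sc MPSC}.

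\subsection{Our Results}
\label{sec:Results}

Our main result is the following.

\begin{theorem}\label{thm:Main}
Unless $P=NP$, {\sc MPSC} has no polynomial time $\rho$-approximation for any constant $\rho<1+1/e$. This holds even when the number of distinct costs is bounded by a constant depending only on $\rho$.
\end{theorem}

Every part of a network must both send and receive. A direct reduction hides {\sc Set Cover} in the cost of receiving, and the cost of sending then dilutes the gap. That reduction gives Theorem~\ref{thm:Three} below. To prove Theorem~\ref{thm:Main}, we stack many copies of a {\sc Set Cover} instance at geometrically decreasing costs. The transmissions that one level must make anyway serve as the sets that cover the next level. A perfect cover then makes receiving essentially free.

\begin{theorem}\label{thm:Three}
Let $\omega\approx0.2785$ solve $\ln(1/\omega)=1+\omega$. Unless $P=NP$, {\sc MPSC} with three distinct costs has no polynomial time $\rho$-approximation for any constant $\rho<1+\omega$.
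\end{theorem}

Both reductions can be carried out with points in Euclidean space.

\begin{theorem}\label{thm:HighDim}
For every $\alpha>1$ and $\rho<1+1/e$ there is a constant $d$ such that, unless $P=NP$, {\sc Range Assignment} in dimension $d$ with exponent $\alpha$ has no polynomial time $\rho$-approximation.
\end{theorem}

\begin{theorem}\label{thm:3D}
Unless $P=NP$, {\sc Range Assignment} with $d=3$ and $\alpha=2$ has no polynomial time $5/4$-approximation.
\end{theorem}

Our construction also gives a bound that needs no complexity assumption.

\begin{corollary}\label{cor:Gap}
The integrality gap of the cut-based linear program for {\sc MPSC} is at least $1+1/e$.
\end{corollary}

The constant $1+1/e$ is exact for the kind of instances we build (Theorem~\ref{thm:Tight}). We do not determine the best ratio for general {\sc MPSC}, nor whether the ratio $3/2$ of~\cite{Grimmer} extends to it.

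Two of our tools are borrowed. The argument that turns good partial covers into a good set cover is due to Guha and Khuller~\cite{GuhaKhuller}, who used it for facility location. Chains of closely spaced points are used as nearly free wires in earlier geometric reductions~\cite{Clementi,Fuchs}.

\section{Cover-Based Methodology}
\label{sec:Method}

Subsection~\ref{sec:Partial} isolates the covering task that all our reductions solve. Subsection~\ref{sec:Three} describes how we build instances, and proves Theorem~\ref{thm:Three} as a first example.

\subsection{Partial Set Covers}
\label{sec:Partial}

The only hardness result that we use is due to Dinur and Steurer~\cite{DinurSteurer}, strengthening Feige~\cite{Feige}. For every constant $\epsilon>0$, unless $P=NP$, no polynomial time algorithm approximates unweighted {\sc Set Cover} on $n$ elements within $(1-\epsilon)\ln n$.

Consider a family $\cS$ of subsets of a universe $U$ and a positive integer $k$. We write
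\[
N=|U|,\qquad D=N/k.
\]
For $\cA\subseteq\cS$, let $\gamma(\cA)=|\cA|/k$, and let $\varphi(\cA)$ be the fraction of $U$ that $\cA$ leaves uncovered. We omit $\cA$ when it is clear.

\begin{definition}
For $0<\eta<1$, the instance $(U,\cS,k)$ is \emph{$\eta$-balanced} if at most $k$ sets suffice to cover $U$, $D\ge1/\eta$, and every set has at most $(1+\eta)D$ elements.
\end{definition}

\begin{lemma}\label{lem:Partial}
Let $\eta,\beta\in(0,1)$ be constants. Suppose a polynomial time algorithm finds, in every $\eta$-balanced instance, a family $\cA$ with $\gamma\le3$ and $\varphi\le e^{-\gamma}-\beta$. Then $P=NP$.
\end{lemma}
\begin{proof}
Take a {\sc Set Cover} instance on $n$ elements. We may assume that we know its optimum $k$, since we can try every value and abandon any run that violates the time bound or the guarantee.

Repeat the following step while the number $N$ of uncovered elements is at least $k/\eta$. If some set contains more than $(1+\eta)N/k$ uncovered elements, take it. This multiplies $N$ by at most $e^{-(1+\eta)/k}$. Otherwise the instance restricted to the uncovered elements is $\eta$-balanced, and we take the family found by the algorithm. This multiplies $N$ by at most
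\[
e^{-\gamma}-\beta\le e^{-\gamma}(1-\beta)\le e^{-(1+\beta/3)\gamma}.
\]

Let $\kappa=\min\{\eta,\beta/3\}$. In both cases, a step taking $g$ sets multiplies $N$ by at most $e^{-(1+\kappa)g/k}$. So the steps before the last take at most $k\ln n/(1+\kappa)$ sets in total. The last takes at most $3k$. We finish with one set for each of the at most $k/\eta$ remaining elements.

The resulting ratio is at most $\ln n/(1+\kappa)+3+1/\eta$. For large $n$ this is below $(1-\kappa/3)\ln n$, and instances with bounded $n$ can be solved exactly.
\end{proof}

We will also use the following inequality, which is obtained by minimizing over $\gamma$:
\begin{equation}\label{eq:Min}
\theta\gamma+e^{-\gamma}\ \ge\ \theta\bigl(1+\ln(1/\theta)\bigr)\qquad(\theta>0).
\end{equation}

\subsection{Application to Three Power Levels}
\label{sec:Three}

We describe our instances in a form that suits both graphs and point sets.

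\begin{definition}
A \emph{layout} consists of a set of \emph{clusters}, one of which is the \emph{base} $B$, and a set of \emph{gadgets}. Each gadget has a positive cost, one \emph{hub} cluster, and a set of other clusters called its \emph{ports}.

The \emph{graph of the layout} is built as follows. For each gadget, create a new hub vertex in its hub cluster and a new port vertex in each of its port clusters. Join the hub vertex to each of these port vertices by an edge having the gadget's cost. Finally, join every two vertices of the same cluster by an edge of cost zero.
\end{definition}

A vertex $z$ with power $p$ \emph{reaches} a cluster if it has an edge of cost at most $p$ to a vertex of that cluster. Under a feasible assignment, every cluster $C$ has an \emph{exit}, which is a vertex of $C$ that reaches another cluster. It also has an \emph{entry}, which is a vertex outside $C$ that reaches $C$.

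Given $(U,\cS,k)$ and $\theta>0$, the \emph{flat layout} has the base and a cluster $C_x$ for every $x\in U$. It has two kinds of gadgets.
\begin{itemize}
\item Each $x\in U$ has a \emph{unit gadget} of cost $1$, with hub $C_x$ and the single port $B$.
\item Each $S\in\cS$ has a \emph{set gadget} of cost $\theta D$, with hub $B$ and ports $C_x$ for $x\in S$.
\end{itemize}
This is essentially the facility location instance of~\cite{GuhaKhuller} with distances 1 and 2.

\begin{proof}[Proof of Theorem~\ref{thm:Three}]
The function $\bigl(1+\theta(1+\ln(1/\theta))\bigr)/(1+\theta)$ equals $1+\omega$ at $\theta=\omega$. So we can fix a rational $\theta\in(1/4,1/3)$ and $\beta>0$ with
\[
\rho(1+\theta)\le1+\theta\bigl(1+\ln(1/\theta)\bigr)-\beta.
\]
Take a $\frac14$-balanced instance and build the graph of its flat layout. Its costs are $0$, $1$ and $\theta D\ge1$. Powering the hub vertices of all unit gadgets and of $k$ covering sets is feasible. Hence $OPT\le(1+\theta)N$.

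Let $p$ be a $\rho$-approximate assignment. Let $\cA$ consist of the sets whose hub vertex has power at least $\theta D$. Every $C_x$ has an exit of power at least 1. If $\cA$ does not cover $x$, the entry of $C_x$ must be the port vertex of its unit gadget, which then has power at least 1. All these vertices are distinct, so $p(V)\ge N(1+\theta\gamma+\varphi)$. Therefore
\[
\theta\gamma+\varphi\le\theta\bigl(1+\ln(1/\theta)\bigr)-\beta.
\]
This gives $\gamma\le3$, and with~\eqref{eq:Min} it gives $\varphi\le e^{-\gamma}-\beta$. Lemma~\ref{lem:Partial} completes the proof.
\end{proof}

\section{A $(1+1/e)$ Lower Bound for {\sc MPSC}}
\label{sec:Main}

In the flat layout, the optimum pays $N$ for exits and a further $\theta N$ for sets. We now make one payment serve both purposes.

\subsection{Definitions}

Fix an integer $L\ge1$ and let $W=(kN)^L$. The \emph{layered layout} of $(U,\cS,k)$ has the base together with clusters on levels $0,1,\dots,L$. Level $j$ has $n_j=k^{L-j}N^j$ clusters, each of \emph{weight} $w_j=k^jN^{L-j}$. Every level has total weight $W$, and $w_j=Dw_{j+1}$. We define $w_{L+1}$ by the same formula.

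For $j<L$ we have $n_j/k=n_{j+1}/N$. So we can split level $j$ into groups of size $k$, split level $j+1$ into groups of size $N$, and match the groups in pairs. Each pair is a \emph{block} of level $j$. Its $k$ clusters on level $j$ are its \emph{parents}. Its $N$ clusters on level $j+1$ are its \emph{children}, and we identify them with the elements of $U$. The gadgets are the following.
\begin{itemize}
\item For each parent $C$ of a block of level $j$ and each $S\in\cS$, there is a gadget $(C,S)$ of cost $w_j$. Its hub is $C$. Its ports are $B$ and the children of the block that belong to $S$.
\item For each cluster $C$ on level $L$, there is a gadget of cost $w_L$ with hub $C$ and the single port $B$.
\end{itemize}
The level of a gadget is the level of its hub. For constant $L$, the size of the layout and all its costs are polynomially bounded.

\begin{lemma}\label{lem:Complete}
If $k$ sets cover $U$, the graph of the layered layout has $OPT\le(L+2)W$.
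\end{lemma}
\begin{proof}
Let $S_1,\dots,S_k$ be a cover, with repetitions allowed. In every block, with parents $C_1,\dots,C_k$, power the hub vertices of the gadgets $(C_i,S_i)$. Also power the hub vertices on level $L$. This costs $(L+1)W$. Now every cluster reaches $B$, and every child is reached by a parent. At a further cost of $W$, reach each cluster on level 0 from a port vertex in $B$.
\end{proof}

We prove the converse for a wider class of instances, so that we can reuse it in Section~\ref{sec:Geo}. Let $\Lambda=2(L+3)W$.

\begin{definition}\label{def:Real}
Consider an instance of {\sc MPSC} whose vertices are partitioned among the clusters of the layered layout. Each vertex may be attached to at most one gadget, either as a hub vertex lying in its hub cluster or as a port vertex lying in one of its port clusters. The instance is an \emph{$\epsilon$-realization} if the following hold for every vertex $z$ and power $p\le\Lambda$. Here $j$ denotes the level of the gadget of $z$.
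\begin{description}
\item[(R1)] If $z$ reaches a cluster other than its own, then $z$ is attached to a gadget and reaches only clusters of that gadget.
\item[(R2)] If $z$ is a hub vertex reaching a port cluster, or a port vertex reaching the hub cluster, then $p\ge w_j$.
\item[(R3)] If $z$ is a port vertex and $p<1.4w_j$, then $z$ reaches at most $\epsilon p/w_{j+1}$ port clusters other than its own.
\end{description}
\end{definition}

The graph of the layered layout is an $\epsilon$-realization for every $\epsilon>0$, since its port vertices never reach other port clusters.

\subsection{The Reduction}

Consider a power assignment on an $\epsilon$-realization. A vertex attached to a gadget of level $j$ is \emph{active} if it is a hub vertex with power at least $w_j$, or a port vertex with power at least $1.4w_j$. For a block $b$, let $\cA_b$ consist of the sets $S$ such that, for some parent $C$ of $b$, the gadget $(C,S)$ has an active vertex. We measure a family by its \emph{loss},
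\[
loss(\cA)=0.4\max\{\gamma(\cA)-1,\,0\}+\varphi(\cA).
\]
The first $k$ sets add nothing to the loss, because the $k$ parents need exits in any case. Algorithm~\ref{alg:Reduction} gives the reduction.

\begin{algorithm}
\caption{Finding a Partial Cover with a $\rho$-Approximation for {\sc MPSC}}\label{alg:Reduction}
\begin{algorithmic}[1]
\STATE Build an $\epsilon$-realization of the layered layout of $(U,\cS,k)$
\STATE Compute a $\rho$-approximate power assignment
\STATE Compute $\cA_b$ for every block $b$
\RETURN a family $\cA_b$ of minimum loss
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the $(1+1/e)$ Bound}

\begin{lemma}\label{lem:Sound}
Suppose $D\ge1/\epsilon$. Let $p$ be a feasible assignment on an $\epsilon$-realization with $p(V)\le\Lambda$. Then
\[
(1+2\epsilon)\,p(V)\ \ge\ (L+1)W+LW\min_b\, loss(\cA_b).
\]
\end{lemma}
\begin{proof}
We place three kinds of charges on the vertices.
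\begin{description}
\item[(a)] Every cluster other than $B$ charges its weight to one of its own vertices. It chooses an active hub vertex if it has one. Otherwise it chooses an exit, which is a port vertex by (R1) and (R2).
\item[(b)] Every active vertex of a gadget of level $j<L$ is charged $0.4w_j$, unless it is a hub vertex chosen in (a).
\item[(c)] Every child of a block $b$ that $\cA_b$ does not cover charges its weight to one of its entries.
\end{description}

The charges (a) total $(L+1)W$. Now consider a block $b$ of level $j$. The gadgets of its parents have at least $|\cA_b|$ active vertices, and at most $k$ of them are exempt from (b). Its uncovered children weigh $\varphi(\cA_b)Nw_{j+1}=\varphi(\cA_b)kw_j$. So the block produces charges (b) and (c) of at least $kw_j\,loss(\cA_b)$. The numbers $kw_j$ sum to $LW$ over all blocks. It remains to show that every vertex $z$ is charged at most $(1+2\epsilon)p(z)$.

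By (R1), every charged vertex $z$ is attached to a gadget. Let $j$ be its level. If $z$ is active, all children among the ports of this gadget are covered, so they place no charge (c).

\begin{description}
\item[Case 1: $z$ is a hub vertex.] If $z$ is inactive, it reaches no other cluster and has no charge. If it is active, it has no charge (c) and at most one of (a) and (b). Its total is at most $w_j\le p(z)$.

\item[Case 2: $z$ is a port vertex.] We split its charges into three parts.

The first part is the charge (c) from the hub cluster together with the charge (b). The former is $w_j$ and requires $p(z)\ge w_j$. The latter is $0.4w_j$ and requires $p(z)\ge1.4w_j$. So this part is at most $p(z)$.

The second part consists of the charges (c) from other port clusters. These occur only when $z$ is inactive. Each equals $w_{j+1}$, so by (R3) they total at most $\epsilon p(z)$.

The third part is the charge (a), which equals $w_{j+1}$ and occurs only when $z$ reaches another cluster. If $p(z)\ge w_j$, then $p(z)\ge Dw_{j+1}\ge w_{j+1}/\epsilon$. Otherwise $z$ reaches another port cluster by (R2), and (R3) again gives $p(z)\ge w_{j+1}/\epsilon$. So this part is at most $\epsilon p(z)$.
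\end{description}
In both cases the charge is at most $(1+2\epsilon)p(z)$.
\end{proof}

Since $e^{-\gamma}$ is decreasing and convex, with slope $-1/e>-0.4$ at $\gamma=1$, we have
\begin{equation}\label{eq:Tangent}
0.4\max\{\gamma-1,0\}+e^{-\gamma}\ \ge\ 1/e.
\end{equation}

\begin{lemma}\label{lem:Finish}
For every $1\le\rho<1+1/e$ there are positive constants $L$, $\epsilon$ and $\beta$ with the following property. If $D\ge1/\epsilon$ and the realization has $OPT\le(L+3)W$, then Algorithm~\ref{alg:Reduction} returns a family with $\gamma\le2$ and $\varphi\le e^{-\gamma}-\beta$.
\end{lemma}
\begin{proof}
The assignment has $p(V)\le\rho(L+3)W\le\Lambda$. By Lemma~\ref{lem:Sound}, the returned family has loss at most
\[
\frac{(1+2\epsilon)\rho(L+3)-(L+1)}{L}.
\]
As $L\to\infty$ and $\epsilon\to0$, this tends to $\rho-1<1/e$. Choose the constants so that it is at most $1/e-\beta$. Then $\gamma\le2$ because $0.4>1/e$, and~\eqref{eq:Tangent} gives $\varphi\le e^{-\gamma}-\beta$.
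\end{proof}

To prove Theorem~\ref{thm:Main}, run Algorithm~\ref{alg:Reduction} on $\epsilon$-balanced instances, using the graph of the layered layout. This graph has $L+2$ distinct costs. Lemmas~\ref{lem:Complete} and~\ref{lem:Finish} show that the hypothesis of Lemma~\ref{lem:Partial} holds, so $P=NP$.

Corollary~\ref{cor:Gap} also follows from Lemma~\ref{lem:Sound}, as we show in Appendix~\ref{app:Gap}. Appendix~\ref{app:Tight} shows that our analysis of these instances is tight.

\section{Lower Bounds for {\sc Range Assignment}}
\label{sec:Geo}

We turn each cluster into a system of wires, and send one wire into every gadget that uses the cluster. A set is thus represented by the wires that end on one sphere. No geometric structure is required of the set system.

\subsection{Definitions}

Suppose each gadget has a unit vector, its \emph{direction}, for its hub and for each of its ports. A gadget of cost $R^\alpha$ has \emph{radius} $R$. We place it at a \emph{center} $o$ and use a large length $T$. If $u$ is its hub direction, its \emph{hub arm} is $\{o+tu:0\le t\le T\}$. If $u$ is a port direction, the corresponding \emph{port arm} is $\{o+tu:R\le t\le T\}$, with \emph{tip} $o+Ru$. Each arm belongs to its hub or port cluster.

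\begin{lemma}\label{lem:Wire}
Fix $d\ge3$ and $\alpha>1$. Suppose we are given a layout with directions in $\R^d$ and a number $\Lambda$. Suppose that $\Lambda$, the costs, and the inverse distances between directions of the same gadget are polynomially bounded. Then in polynomial time we can construct a set of points, partitioned among the clusters, such that:
\begin{enumerate}
\item all centers and tips are points of their clusters;
\item two points in different clusters with $|z-z'|^\alpha\le\Lambda$ lie on arms of the same gadget;
\item a total power of at most $1$ makes every cluster strongly connected.
\end{enumerate}
\end{lemma}

We prove this in Appendix~\ref{app:Wire}, where we also round the coordinates to rational numbers. By properties 1 and 3, the optimum of the point set exceeds the optimum of the graph of the layout by at most 1.

Unit vectors $u,u'$ satisfy $|tu-t'u'|^2=(t-t')^2+tt'|u-u'|^2$. Therefore
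\begin{equation}\label{eq:Rays}
|tu-t'u'|\ \ge\ R\,|u-u'|\qquad\text{for all }t,t'\ge R.
\end{equation}
In particular, two port arms are closest at their tips.

\subsection{Analysis of the $(1+1/e)$ Bound in Fixed Dimension}

\begin{proof}[Proof of Theorem~\ref{thm:HighDim}]
Take $L$, $\epsilon$ and $\beta$ from Lemma~\ref{lem:Finish}, and let
\[
q=\lceil\alpha\rceil,\qquad m=\bigl\lceil3(48\sqrt q)^q/\epsilon\bigr\rceil,\qquad d=1+m+q.
\]
Consider the layered layout of a $(1/m)$-balanced instance. Then $D\ge m\ge1/\epsilon$, and every gadget has at most $3D$ ports.

Write $\R^d=\R^{m+1}\oplus\R^q$, where the first summand has orthonormal basis $e_0,\dots,e_m$. Let $h=\lceil(3D/m)^{1/q}\rceil$ and $\sigma=1/(8h\sqrt q)$. Note that $3D/m\le h^q\le3\cdot2^qD/m$. Every hub gets the direction $e_0$. The ports of a gadget get distinct directions of the form
\[
u(i,y)=\sqrt{1-|y|^2}\;e_i+y,\qquad 1\le i\le m,\quad y\in\{0,\sigma,\dots,(h-1)\sigma\}^q.
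\]
There are $mh^q\ge3D$ such directions, and $|y|\le1/8$ for each. For $i\ne i'$ we have $|u(i,y)-u(i',y')|^2\ge2-1/32>1.4^2$. For equal $i$, the distance is at least $|y-y'|$.

Apply Lemma~\ref{lem:Wire} with $\Lambda=2(L+3)W$, and attach the points on each arm to its gadget. We claim that this is an $\epsilon$-realization. Property (R1) follows from the lemma. Property (R2) holds because $e_0$ is orthogonal to every port direction.

For (R3), take a port vertex of a gadget of level $j$ with power $p=\tau^\alpha w_j<1.4w_j$. Its range is $\tau R$, where $R$ is the radius of the gadget, and $\tau<1.4$. By~\eqref{eq:Rays}, it reaches only port arms with the same index $i$ and with $|y-y'|\le\tau$. If $\tau<\sigma$, it reaches no other port arm. Otherwise the number it reaches is at most
\[
\min\bigl\{h^q,(3\tau/\sigma)^q\bigr\}\ \le\ (24\sqrt q)^q\,h^q\min\{1,\tau^q\}\ \le\ \frac{3(48\sqrt q)^q}{m}\,D\tau^\alpha\ \le\ \frac{\epsilon p}{w_{j+1}}.
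\]
This proves the claim. By Lemma~\ref{lem:Complete}, the point set has $OPT\le(L+2)W+1\le(L+3)W$. Lemmas~\ref{lem:Finish} and~\ref{lem:Partial} complete the proof.
\end{proof}

\subsection{Analysis of the $5/4$ Bound in Three Dimensions}

In three dimensions we use the flat layout. We need many tips on a sphere, placed so that only a transmission of almost the full radius can reach them at a price below one per tip. Fix a unit vector $\nu\in\R^3$, and call $\langle x,\nu\rangle$ the \emph{height} of $x$.

\begin{lemma}\label{lem:Sphere}
For all sufficiently large $R$, we can construct in time polynomial in $R$ a set $X$ of at least $2.36R^2$ points on the sphere $|x|=R$ with the following properties.
\begin{description}
\item[(S1)] A ball of radius $r\ge1$ centered at a point of $X$ contains at most $r^2$ points of $X$, counting its center.
\item[(S2)] A ball of radius $r$ with $r^2<0.99R^2$, centered at $t\nu$ for some $t\ge0$, meets at most $r^2$ of the rays $\{\lambda x:\lambda\ge1\}$ with $x\in X$.
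\end{description}
\end{lemma}
\begin{proof}
We use two standard area formulas on a sphere of radius $R$. The zone between two heights differing by $H$ has area $2\pi RH$. The points within Euclidean distance $r$ of a point of the sphere have area at most $\pi r^2$.

The part of the unit sphere of height below $0.88$ has area $3.76\pi>11.81$. By the Vitali covering theorem, finitely many disjoint and arbitrarily small closed caps in this part cover all but an arbitrarily small amount of its area. A small cap has nearly the same area as the flat disk spanning it. So we can fix, independently of $R$, finitely many such caps whose disks have total area at least $11.805$. We take them so small that lifting a disk perpendicularly onto its cap stretches distances by a factor of at most 2. Lifting never decreases distances or areas.

Scale by $R$. Tile the plane of each disk by squares of side $\sqrt5$, and keep the squares contained in the disk. Let $X$ consist of the lifts of their centers, and call the lifted squares \emph{cells}. Then $|X|\ge2.361R^2-O(R)\ge2.36R^2$. The cells have disjoint interiors, area at least 5, and height at most $0.88R$. Each lies within distance 4 of its point.

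We first prove (S1). For $r\ge16$, comparing areas bounds the number of points by $\pi(r+4)^2/5\le r^2$. For $r<16$ and large $R$, the ball meets only one cap. The number of points is then at most the number of vectors in $\mathbb{Z}^2$ of squared length at most $a=r^2/5$. For $a<8$ this number is as follows.
\[
\begin{array}{c|ccccc}
a&[0,1)&[1,2)&[2,4)&[4,5)&[5,8)\\\hline
\text{number of vectors}&1&5&9&13&21
\end{array}
\]
For $a\ge8$ it is at most $\pi(\sqrt a+1/\sqrt2)^2\le25\pi a/16<5a$. In every case it is at most $\max\{1,5a\}=r^2$.

We now prove (S2). If $t\le R$, the point of each ray nearest to $t\nu$ is its endpoint $x$. If $t>R$, then by~\eqref{eq:Rays} the distance from $t\nu$ to the ray is at least $|R\nu-x|$. In both cases, if the ball meets the ray, then $x$ is within distance $r$ of the half-line through $\nu$. As $r<R$, this forces $x$ to have height at least $sR$, where $s=\sqrt{1-r^2/R^2}\in(0.1,1]$.

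The cells of such points lie between heights $sR-4$ and $0.88R$. If there are any, then for $R\ge1000$ their number is at most
\[
\frac{2\pi}{5}(0.884-s)R^2\ \le\ (1-s^2)R^2=r^2.
\]
The inequality holds at $s=0.1$, where the coefficient on the left is less than $0.986$, and at $s=1$. It holds in between by concavity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3D}]
Let $\theta=0.425$, and let $\eta\le1/1000$ be a sufficiently small constant. Consider the flat layout of an $\eta$-balanced instance. Its set gadgets have radius $R=\sqrt{\theta D}$, which is large enough for Lemma~\ref{lem:Sphere}. Each has at most $(1+\eta)R^2/\theta<2.36R^2$ ports.

Give each set gadget the hub direction $\nu$ and distinct port directions $x/R$ with $x\in X$. Give each unit gadget two orthogonal directions, so that its arms are at distance 1. Apply Lemma~\ref{lem:Wire} with $\Lambda=5N$. The point set has $OPT\le1.425N+1$. Since $N\ge1000$, a $5/4$-approximation gives a feasible assignment $p$ with
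\[
p(V)\le1.783N.
\]

Call a point \emph{active} if it lies on the hub arm of a set gadget and has power at least $0.99R^2$. Let $\cA$ consist of the sets whose gadget has an active point. Each set in $\cA$ charges $0.99R^2$ to one of its active points. Each cluster $C_x$ charges 1 to an exit. If $\cA$ does not cover $x$, then $C_x$ also charges 1 to an entry. Every charged point $z$ lies on an arm, and we claim that it is charged at most $p(z)$.

\begin{description}
\item[Case 1: $z$ lies on an arm of a unit gadget.] It is charged once, as an exit or as an entry. It reaches the other arm, so $p(z)\ge1$.

\item[Case 2: $z$ lies on the hub arm of a set gadget.] Then $z$ is in $B$ and has no exit charge. If $z$ is active, it reaches only covered elements, so its charge is at most $0.99R^2\le p(z)$. Otherwise (S2) shows that it reaches at most $p(z)$ port arms.

\item[Case 3: $z$ lies on a port arm of a set gadget.] Since $z$ is charged, it reaches another arm. By~\eqref{eq:Rays}, (S1) and (S2), all other arms are at distance at least 1, so $p(z)\ge1$. The charge on $z$ is at most the number of port arms it reaches, counting its own. By~\eqref{eq:Rays} and (S1), this number is at most $p(z)$.
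\end{description}

Summing the charges gives $p(V)\ge N(1+\theta'\gamma+\varphi)$, where $\theta'=0.99\,\theta=0.42075$. Hence $\theta'\gamma+\varphi\le0.783$, and in particular $\gamma\le2$. By~\eqref{eq:Min},
\[
\theta'\gamma+e^{-\gamma}\ \ge\ \theta'\bigl(1+\ln(1/\theta')\bigr)>0.784.
\]
So $\varphi\le e^{-\gamma}-0.001$, and Lemma~\ref{lem:Partial} gives $P=NP$.
\end{proof}

\section{Conclusion}

We showed that a large part of the hardness of {\sc Set Cover} survives in power assignment with symmetric costs. The main step was to let the exits of each level act as the sets for the next. This gives a lower bound of $1+1/e$ for {\sc MPSC}, for the integrality gap of its cut-based linear program, and, as the dimension grows, for {\sc Range Assignment}. A single level gives $1.278$ with three costs and $5/4$ in three dimensions.

Several questions remain. The best ratio for {\sc MPSC} lies between $1+1/e$ and $1.85$. By Theorem~\ref{thm:Tight}, a larger lower bound would need instances of a different kind, for example with links between clusters of similar weight. Our reductions use costs of very different sizes, so they give no bound for {\sc DPA}. Our wires also need three dimensions in order to avoid each other, so they give no bound in the plane.

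\begin{thebibliography}{99}

\bibitem{Abu} A.~K. Abu-Affash, P.~Carmi and A.~Parush Tzur. Dual power assignment via second Hamiltonian cycle. arXiv:1402.5783, 2014.

\bibitem{Calinescu} G.~C{\u a}linescu. Approximate min-power strong connectivity. \emph{SIAM Journal on Discrete Mathematics} 27, 2013. See also arXiv:1205.3397.

\bibitem{CalinescuQiao} G.~C{\u a}linescu and K.~Qiao. Asymmetric topology control: exact solutions and fast approximations. In \emph{INFOCOM}, 2012.

\bibitem{CarmiKatz} P.~Carmi and M.~J. Katz. Power assignment in radio networks with two power levels. \emph{Algorithmica} 47, 2007.

\bibitem{ChenHuang} W.-T. Chen and N.-F. Huang. The strongly connecting problem on multihop packet radio networks. \emph{IEEE Transactions on Communications} 37, 1989.

\bibitem{Clementi} A.~E.~F. Clementi, P.~Penna and R.~Silvestri. On the power assignment problem in radio networks. \emph{Mobile Networks and Applications} 9, 2004.

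\bibitem{DinurSteurer} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.

\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM} 45, 1998.

\bibitem{Fuchs} B.~Fuchs. On the hardness of range assignment problems. \emph{Networks} 52, 2008. Earlier version: ECCC TR05-113.

\bibitem{Grimmer} B.~Grimmer. Dual-based approximation algorithms for cut-based network connectivity problems. arXiv:1508.05567, 2015.

\bibitem{GuhaKhuller} S.~Guha and S.~Khuller. Greedy strikes back: improved facility location algorithms. \emph{Journal of Algorithms} 31, 1999.

\bibitem{Kirousis} L.~M. Kirousis, E.~Kranakis, D.~Krizanc and A.~Pelc. Power consumption in packet radio networks. \emph{Theoretical Computer Science} 243, 2000.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:Wire}}
\label{app:Wire}

We first route the wires at unit scale. Let $M$ be the number of arms. Let $\delta\le1$ be an inverse polynomial lower bound on the distances between directions of the same gadget. Put the center of the $i$th gadget at $(10i,0,\dots,0)$. Draw each arm as a unit segment starting at the center, and call its outer endpoint a \emph{terminal}. Distinct terminals are at least $\delta$ apart. Since $|u-tu'|^2=(1-t)^2+t|u-u'|^2$, every terminal is at least $\delta/2$ from all other arms.

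List the terminals of each cluster in any order. We join each consecutive pair $a,a'$ by two segments $az$ and $za'$, one pair at a time. For suitable $\delta_2\le\delta_1\le\delta/2$, we require each new segment to stay
\begin{itemize}
\item at least $\delta_1$ from all terminals of other clusters, and
\item at least $\delta_2$ from all arms and earlier segments of other clusters.
\end{itemize}
The first requirement keeps every terminal at least $\delta_1$ from all segments of other clusters. There are never more than $3M$ segments, counting the arms.

To see that $z$ exists, choose it uniformly from the ball of radius $100M$ around the origin. This ball lies in the ball of radius $200M$ around $a$. So the direction of $z-a$ has density at most $2^d$ times the uniform density.

Consider a point or segment at distance at least $s$ from $a$. It lies in a two-dimensional plane through $a$. If $az$ passes within distance $r<s$ of it, then $az$ makes an angle of at most $\arcsin(r/s)$ with this plane. Since $d\ge3$, this has probability $O(r/s)$. The same holds for $a'$. So our requirements hold with the doubled margins $2\delta_1$ and $2\delta_2$, except with probability $O(M\delta_1/\delta+M\delta_2/\delta_1)$.

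Set $\delta_1=\delta/(KM)$ and $\delta_2=\delta_1/(KM)$ for a large constant $K=K(d)$. The failure probability is then below 1. Moving a good $z$ by at most $\delta_2/2$ leaves margins strictly larger than $\delta_1$ and $\delta_2$. As $d$ is fixed, we can therefore find $z$ by searching a grid of polynomial size.

Now scale everything by a polynomially bounded $T$ that exceeds all radii and has $T\delta_2>\Lambda^{1/\alpha}$. From each port arm, delete the part closer to the center than the radius of its gadget. Each cluster is still connected. Let $\ell$ be the total length of the segments. Place points along every segment, including its endpoints, at spacing at most $\zeta$. This takes at most $\ell/\zeta+6M$ points, and properties 1 and 2 hold.

Giving every point power $\zeta^\alpha$ makes each cluster strongly connected. The total power is at most $\ell\zeta^{\alpha-1}+6M\zeta^\alpha$. Since $\alpha>1$, this is at most 1 for an inverse polynomial $\zeta$, which gives property 3.

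Finally, we round the coordinates before calling an approximation algorithm. All distances are polynomially bounded, so rounding to polynomially many bits changes each cost by an exponentially small amount. Raising every returned power by an exponentially small rational number gives a feasible assignment for the exact points. Thus a $\rho$-approximation for the rounded points gives a $(\rho+o(1))$-approximation for the exact ones. Theorem~\ref{thm:HighDim} absorbs this loss because its bound on $\rho$ is strict, and Theorem~\ref{thm:3D} absorbs it in the constant $1.783$.

\section{Proof of Corollary~\ref{cor:Gap}}
\label{app:Gap}

A \emph{star} $F$ is a vertex, its source, together with a power $p_F$ equal to the cost of an incident edge. Its sinks are the vertices joined to the source by edges of cost at most $p_F$. For a cut $X$, let $\partial(X)$ be the set of stars with their source in $X$ and some sink outside $X$. The linear program of~\cite{CalinescuQiao} is the following.
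\begin{alignat*}{2}
\text{minimize }&\sum_F p_Fx_F\\
\text{subject to }&\sum_{F\in\partial(X)}x_F\ge1&\qquad&\text{for all }\emptyset\subsetneq X\subsetneq V,\\
&x_F\ge0&&\text{for all }F.
\end{alignat*}

Let $U$ consist of the $k$-element subsets of $\{1,\dots,k^2\}$. For $1\le i\le k^2$, let $S_i$ contain the members of $U$ that contain $i$. Build the graph of the layered layout.

Give value $1/k^2$ to the star of power $w_j$ at the hub vertex of every gadget of level $j<L$. Give value 1 to the stars of power $w_L$ at the hub vertices on level $L$, and to all stars of power zero. For each cluster on level 0, also give value 1 to one star of power $w_0$ reaching it from $B$. The total cost is $(L+2)W$.

This solution is feasible. A cut that splits a cluster is crossed by a star of power zero, so suppose $X$ is a union of clusters. If $X$ does not contain $B$, any cluster in $X$ has stars of total value 1 reaching $B$. If $X$ contains $B$, take a cluster $C$ outside $X$ of smallest level. If that level is 0, then $C$ is reached from $B$. Otherwise its $k$ parents lie in $X$. Each of them has $k$ stars of value $1/k^2$ reaching $C$.

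Now consider integer solutions. A family of $g\le2k$ sets has
\[
\varphi=\prod_{i=0}^{g-1}\Bigl(1-\frac{k}{k^2-i}\Bigr)\ \ge\ \Bigl(1-\frac1{k-2}\Bigr)^{g}=e^{-\gamma}-o(1)
\]
as $k\to\infty$. By~\eqref{eq:Tangent}, its loss is at least $1/e-o(1)$. A larger family has loss at least $0.4>1/e$. Since $D\to\infty$, Lemma~\ref{lem:Sound} applies for any fixed $\epsilon$ and $L$. It shows that the integrality gap is at least
\[
\frac{L+1+L/e}{(1+2\epsilon)(L+2)}.
\]
(If $OPT>\Lambda$, this bound is immediate.) Letting $L\to\infty$ and $\epsilon\to0$ proves the corollary.

\section{Tightness of the $(1+1/e)$ Bound on Layered Instances}
\label{app:Tight}

In any instance of {\sc MPSC}, call the components of the zero-cost edges \emph{clusters}. Let the weight $w(C)$ be the least cost of an edge leaving the cluster $C$. We call the instance \emph{$\epsilon$-layered} if it has a cluster $B$ such that:
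\begin{enumerate}
\item every other cluster $C$ has an edge of cost $w(C)$ to $B$;
\item any two adjacent clusters other than $B$ have weights differing by a factor of at least $1/\epsilon$;
\item if a vertex outside $B$ has an edge to a cluster lighter than its own, it has an edge to $B$ of no greater cost.
\end{enumerate}
The graph of the layered layout is $\epsilon$-layered whenever $D\ge1/\epsilon$. In the proof of Theorem~\ref{thm:Main} we may require $D$ to exceed any constant. So that theorem holds on $\epsilon$-layered instances for every fixed $\epsilon\in(0,1)$.

\begin{theorem}\label{thm:Tight}
For $0<\epsilon<1$, {\sc MPSC} on $\epsilon$-layered instances has a polynomial time $(1+1/e+2\epsilon)$-approximation.
\end{theorem}
\begin{proof}
Solve the linear program of Appendix~\ref{app:Gap} with only the cuts $C$ and $V\setminus C$ for clusters $C\ne B$. Let $x\le1$ be an optimal solution, of value $LP\le OPT$. The cuts $C$ give $\sum_{C\ne B}w(C)\le LP$. For $C\ne B$, let $\mu_C\ge1$ be the total value of the stars in $\partial(C)$. We buy stars in three steps.

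First, for each $C\ne B$ buy exactly one star of $\partial(C)$, choosing $F$ with probability $x_F/\mu_C$. In addition, buy each $F\in\partial(C)$ with probability $x_F(1-1/\mu_C)$, and each $F\in\partial(B)$ with probability $x_F$. All these trials are independent. Their expected cost is at most $LP$.

Second, if no bought star enters a cluster $C\ne B$, buy an arc of cost $w(C)$ from $B$ to $C$. The probabilities that the individual trials enter $C$ sum to at least 1. So they all fail with probability at most $1/e$, and this step has expected cost at most $LP/e$.

Third, suppose a star $F$ from the first step has its source in $C\ne B$ and reaches a heavier cluster other than $B$. Then buy both arcs of a cheapest edge between $C$ and $B$. They cost $2w(C)\le2\epsilon p_F$, so this step has expected cost at most $2\epsilon LP$.

Give each vertex the largest power bought at it. Every cluster $C\neq B$ now has an arc to $B$. Indeed, its chosen star reaches $B$, a lighter cluster, or a heavier cluster, and the last two cases are handled by condition 3 and the third step. Every cluster $C\ne B$ also has an arc from $B$, from a heavier cluster, or from a lighter cluster that has an arc from $B$. By induction on decreasing weight, there is a path from $B$ to every cluster. So the assignment is feasible.

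The expected cost of the three steps can be computed exactly after fixing any of the trials. The method of conditional expectations therefore makes the algorithm deterministic.
\end{proof}

\end{document}
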